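# Ordinary and μ-ordinary primes for abelian varieties attached to complex balls and Lie balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantoral Farfán, Li, Mantovan, Pries and Tang proved that an abelian variety of simple signature has μ-ordinary reduction at a set of primes of density one, provided its endomorphism algebra is a CM field abelian over ℚ. We remove the hypotheses on the field and on the endomorphism algebra, and we treat further signatures. These results are special cases of a theorem on abelian varieties whose Mumford–Tate domains are built from complex balls and Lie balls. We also obtain the exact density of ordinary primes over the given base field, and an error term.

## 1. Introduction

Let $A$ be an abelian variety over a number field $L\subset\overline{\mathbb Q}\subset\mathbb C$. A conjecture attributed to Serre predicts that, after a finite extension of $L$, the primes of ordinary reduction have density one. Over $L$ itself one expects μ-ordinary reduction at a set of primes of density one. Density always means natural density.

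### Previous results

- Serre's conjecture holds for elliptic curves (Serre) and abelian surfaces (Katz–Ogus [O]). Sawin [Sa] found the exact density for surfaces. Pink [P] proved the conjecture when $\operatorname{End}A_{\overline{\mathbb Q}}=\mathbb Z$ and the Mumford–Tate group has no factor of type $C_r$ with $r\ge3$.
- Fité [Fi] proved positive density for certain threefolds and fourfolds, including fourfolds with imaginary quadratic multiplication of signature $(2,2)$. Wang and Zhang [WZ] proved positive density for certain varieties of $\mathrm{GL}_2$-type.
- Cantoral Farfán, Li, Mantovan, Pries and Tang [CLMPT] assume that $\operatorname{End}^0A_{\overline{\mathbb Q}}$ is a CM field $F$ of simple signature. They prove Serre's conjecture in this case. They compute the density of ordinary primes over $L$ **if $F/\mathbb Q$ is Galois**, and prove that μ-ordinary primes have density one **if $F/\mathbb Q$ is abelian**.
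- An unpublished manuscript of Sawin, described in [CLMPT, Remark 4.20], proves the μ-ordinary statement for K3 surfaces and Kuga–Satake varieties. It gives the simple signature case when $L$ contains a field of definition of an auxiliary CM abelian variety. Can and Lin [CL] independently treat a class of K3 surfaces with abelian endomorphism field.

### Statement of the results

Put $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, $\Gamma_L=\operatorname{Gal}(\overline{\mathbb Q}/L)$ and $V=H^1(A(\mathbb C),\mathbb Q)$. Let $G\subset \mathrm{GL}(V)$ be the Mumford–Tate group, with Lie algebra $\mathfrak g$. The group $\Gamma$ acts on the based root datum of $G$. Let $\mu$ be the dominant representative of the Hodge cocharacter, which has weights $0$ and $1$ on $V$. Its stabilizer in $\Gamma$ defines the reflex field $E$.

For a prime $v\mid p$ of $L$, choose an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$ inducing $v$. Let $\bar\mu$ be the average of the $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$-orbit of $\mu$. A prime $v$ of good reduction is **μ-ordinary** if the Newton slopes of the reduction are the numbers $\langle\chi,\bar\mu\rangle$, where $\chi$ runs over the weights of $V$ with multiplicity.

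Through the ℓ-adic representation, $\Gamma_L$ permutes the $\mathbb Q$-simple ideals of $\mathfrak g^{\rm der}$ (see §2). A **block** is the sum of the ideals in one orbit. A block $\mathfrak h$ is **admissible** if the sum of the noncompact simple ideals of $\mathfrak h_{\mathbb R}$ is $\mathfrak s^r$, where
$$\mathfrak s=\mathfrak{su}(n,1)\ (n\ge1)\qquad\text{or}\qquad \mathfrak s=\mathfrak{so}(n,2)\ (n\ge3).$$
For $\mathfrak s=\mathfrak{so}(6,2)$ we also require that both half-spin representations of each noncompact factor occur in $V_{\mathbb C}$.

Put $\kappa(\mathfrak h)=r/2$ if $\mathfrak s=\mathfrak{su}(1,1)$, and $\kappa(\mathfrak h)=r$ otherwise. Thus $\kappa(\mathfrak h)\le1$ means that the symmetric domain of $\mathfrak h$ is a complex ball, a Lie ball (a domain of type IV), or a product of two discs.

**Theorem A.** *Suppose that every block $\mathfrak h$ is admissible with $\kappa(\mathfrak h)\le1$.*

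1. *The μ-ordinary primes of $L$ have density one. For $0<\delta<1/\dim G$, the number of other primes of norm at most $x$ is $O(x/(\log x)^{1+\delta})$. Under GRH it is $O(x^{1-\delta/2})$.*
2. *The ordinary primes of $L$ have density exactly $1/[EL:L]$.*

After a finite extension of $L$ the blocks are $\mathbb Q$-simple. So Serre's conjecture holds whenever each $\mathbb Q$-simple ideal satisfies the hypothesis.

**Corollary B.** *Suppose that $\operatorname{End}^0A_{\overline{\mathbb Q}}$ contains a CM field $F$ with the same identity element. Let $F_0$ be its maximal totally real subfield. Suppose that the signature is definite at all real places of $F_0$, except possibly for*

- *(a) one place of signature $(n-1,1)$, or*
- *(b) one place of signature $(2,2)$, or*
- *(c) two places of signature $(1,1)$.*

*Then both conclusions of Theorem A hold. The same is true for a Rosati-stable central simple $F$-subalgebra whose reduced signature has one of these forms.*

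*In particular, both conclusions hold whenever $\dim A\le4$ and some CM field acts on $A_{\overline{\mathbb Q}}$.*

Case (a) is simple signature. Here $F$ is an arbitrary CM field, and $A$ may have further endomorphisms. Case (a) therefore contains and strengthens both main theorems of [CLMPT].

For any number of indefinite places we obtain positive density under a Galois condition.

**Theorem C.** *Suppose that $\operatorname{End}^0A_L=\operatorname{End}^0A_{\overline{\mathbb Q}}=F$ is a CM field. Suppose that the signature is $(n-1,1)$, with $n\ge2$, on a nonempty set $I$ of real places of $F_0$, and definite elsewhere. If some element of $\Gamma_L$ acts on $I$ as a single cycle, then the ordinary primes of $L$ have positive lower density.*

These results do not settle Serre's conjecture in general. For example, they do not cover threefolds with $G=\mathrm{GSp}_6$.

### Method

We follow the strategy of Serre, Katz–Ogus, Pink and Sawin: find a nonconstant class function that takes bounded integer values at the exceptional Frobenius elements. Our function is a product of twisted characters of the disconnected group $\operatorname{Aut}\mathfrak h$. The use of fundamental characters to detect Newton points is as in Kottwitz [Ko].

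The main difficulty is to compare the ℓ-adic and crystalline values of this function on the non-identity components. We do this by placing $A$ in a family over a curve defined over $L$ and applying a theorem of Drinfeld. Companions were used for related questions on connected groups in [KZ] and [KP].

## 2. Two Galois actions

Fix a prime $\ell$, and let $\rho:\Gamma_L\to \mathrm{GL}(V\otimes\mathbb Q_\ell)$ be the Galois representation. Put $D=H^1_{\rm dR}(A/L)$. Let $\mathcal T$ be the space of $G$-invariants in $\bigoplus_m\operatorname{End}(V)^{\otimes m}$. Since $G$ is reductive and contains the scalars, it is the pointwise stabilizer of $\mathcal T$.

By Deligne [D2, 2.9 and 2.11], each $t\in\mathcal T$ has a de Rham component $t_{\rm dR}$ defined over $\overline{\mathbb Q}$. Moreover $\Gamma_L$ acts on $\mathcal T$ through a finite quotient, with
$$\gamma t=\rho(\gamma)t,\qquad (\gamma t)_{\rm dR}=(1\otimes\gamma)t_{\rm dR}.$$

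For $\gamma\in\Gamma_L$ put
$$G_\gamma=\{g\in \mathrm{GL}(V): gt=\gamma t\text{ for all }t\in\mathcal T\}.$$
This is a coset of $G$ in its normalizer, and it contains $\rho(\gamma)$. It induces an automorphism $\theta_\gamma$ of the based root datum, and $\gamma\mapsto\theta_\gamma$ is a homomorphism. Since $G_\gamma$ is defined over $\mathbb Q$, **$\theta_\gamma$ commutes with the action of $\Gamma$**. In particular $\theta_\gamma$ permutes the $\mathbb Q$-simple ideals of $\mathfrak g^{\rm der}$. This is the action that defines the blocks.

Choose an isomorphism $j:V\otimes\overline{\mathbb Q}\to D\otimes_L\overline{\mathbb Q}$ with $j(t)=t_{\rm dR}$ for all $t$. One exists because one exists over $\mathbb C$. Choose a maximal torus and a Borel subgroup of $G_{\overline{\mathbb Q}}$ so that the weight-one space of $\mu$ is $j^{-1}\mathrm{Fil}^1$. For $\gamma\in\Gamma_L$, the element
$$b_\gamma=j^{-1}\circ(1\otimes\gamma)\,j\,(1\otimes\gamma)^{-1}$$
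lies in $G_\gamma(\overline{\mathbb Q})$.

**Lemma 2.1.** *For $\gamma\in\Gamma_L$ we have $\theta_\gamma\gamma\mu=\mu$. The extension $EL/L$ is Galois. The notion of a μ-ordinary prime does not depend on the chosen embedding.*

*Proof.* The Hodge filtration is defined over $L$. Hence $\mu$ and $b_\gamma\,{}^\gamma\!\mu\, b_\gamma^{-1}$ split the same filtration, so they are conjugate in $G$. This proves the formula.

Consequently the $\theta_\gamma$ preserve the orbit $\Gamma\mu$, and $\gamma$ fixes $\mu$ exactly when $\theta_\gamma$ fixes this orbit pointwise. So the stabilizer of $\mu$ in $\Gamma_L$ is normal.

Changing the embedding conjugates the decomposition group by some $\gamma\in\Gamma_L$. This replaces $\bar\mu$ by $\gamma\theta_\gamma\bar\mu$. Both $\gamma$ and $\theta_\gamma$ preserve the multiset of weights of $V$. ∎

From now on, $v\mid p$ is a prime of degree one outside a sufficiently large finite set, equipped with an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. We use the following notation.

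- $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)\subset\Gamma_L$ is an arithmetic Frobenius, and $\theta=\theta_\sigma^{-1}$.
- $\pi_v=\rho(\sigma^{-1})$.
- $\varphi$ is the crystalline Frobenius on $D\otimes_L\mathbb Q_p$. It is linear, and we put $\varphi_v=j^{-1}\varphi j$.

Both $\pi_v$ and $\varphi$ are induced by the Frobenius endomorphism of the reduction, so both are semisimple. By Lemma 2.1 we have $\theta^i\mu=\sigma^i\mu$ for all $i$. Thus $\bar\mu$ is also the average of the $\theta$-orbit of $\mu$.

Hodge classes on abelian varieties are compatible with the $p$-adic comparison isomorphism (Blasius–Wintenberger [Bl]). Hence each $t_{\rm dR}$ is fixed by $\varphi\otimes\sigma$. This says that $\varphi_v\in G_{\sigma^{-1}}(\overline{\mathbb Q}_p)$.

Choose $m\ge1$ with $\varphi_v^m\in G$, and conjugate $\varphi_v^m$ to an element $y$ of the maximal torus. Define a rational cocharacter $\nu$ by
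$$\langle\chi,\nu\rangle=\operatorname{ord}_p\chi(y)/m,$$
choosing $y$ so that $\nu$ is dominant. The Newton slopes are the numbers $\langle\chi,\nu\rangle$ for the weights $\chi$ of $V$. Thus **$v$ is μ-ordinary if $\nu=\bar\mu$**.

Since $\varphi_v$ commutes with $\varphi_v^m$, and $\sigma(\varphi_v)=b_\sigma^{-1}\varphi_vb_\sigma$, we have
$$\sigma\nu=\theta\nu=\nu.\tag{2.1}$$

## 3. Large monodromy

We identify simple roots with nodes of the Dynkin diagram, and write $\omega_\alpha$ for the fundamental weights. A node $\alpha$ is **special** if $\langle\alpha,\mu\rangle=1$. All other nodes pair to $0$ with $\mu$.

Let $\mathfrak h$ be an admissible block. Since $G$ is a Mumford–Tate group, every simple factor of $\mathfrak h_{\overline{\mathbb Q}}$ is $\Gamma$-conjugate to one on which $\mu$ is nontrivial. So these factors are all $\mathfrak{sl}_{n+1}$ or all $\mathfrak{so}_{n+2}$. Define two sets of nodes of $\mathfrak h$.

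- In the unitary case, $\Pi=\Sigma$ is the set of end nodes.
- In the orthogonal case, $\Pi$ consists of the nodes of the standard representations, and $\Sigma$ of the spin or half-spin nodes.

The case $\mathfrak{so}_8$ needs a convention. The standard representation of a noncompact factor cannot occur in $V$, because $\mu$ has three weights on it. By admissibility and Galois conjugation, exactly two of the three 8-dimensional irreducible representations of each factor occur in $V$. We call those two the half-spin representations.

In all cases, $\Pi$ and $\Sigma$ are preserved by every linear or semilinear isomorphism that preserves the isomorphism class of the module $V$. In particular they are preserved by $\Gamma$ and by the $\theta_\gamma$. The special nodes of $\mathfrak h$ lie in $\Pi$, and
$$\sum_{\alpha\in\Pi}\langle\omega_\alpha,\mu\rangle=\kappa(\mathfrak h).\tag{3.1}$$
Indeed, a noncompact factor contributes $\frac12$ for $\mathfrak{su}(1,1)$, contributes $\frac n{n+1}+\frac1{n+1}$ for $\mathfrak{su}(n,1)$ with $n\ge2$, and contributes $1$ for $\mathfrak{so}(n,2)$.

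**Proposition 3.1.** *For an admissible block $\mathfrak h$, the image of $\Gamma_L$ in $\operatorname{Aut}(\mathfrak h)(\mathbb Q_\ell)$ is open.*

Many cases are due to Vasiu [V]. We give a uniform proof. Like his, it uses an auxiliary abelian variety obtained from Deligne's construction [D1, 2.3.10].

*Proof.* **Step 1: an auxiliary abelian variety.** For $\beta\in\Sigma$, let $V_\beta$ be the irreducible representation of highest weight $\omega_\beta$. For $\gamma\in\Gamma$ put $q_\beta(\gamma)=\langle\omega_\beta,\gamma\mu\rangle$. Either $q_\beta(\gamma)=0$ and $\gamma\mu$ acts trivially on $V_\beta$, or $0<q_\beta(\gamma)<1$ and its weights are $q_\beta(\gamma)$ and $q_\beta(\gamma)-1$.

Let $\epsilon:\Gamma\to\{0,1\}$ be the indicator function of either coset of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q(i))$. Define
$$\chi_{\beta,\epsilon}(\gamma)=\begin{cases}1-q_\beta(\gamma)&\text{if }q_\beta(\gamma)\ne0,\\ \epsilon(\gamma)&\text{if }q_\beta(\gamma)=0.\end{cases}$$
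Left translation by $\Gamma$ permutes these functions, compatibly with its action on the pairs $(\beta,\epsilon)$. Their $\mathbb Z$-span is therefore the character group of a $\mathbb Q$-torus $Z$. Evaluation at $1$ is a rational cocharacter $\lambda$ of $Z$.

Complex conjugation $c$ acts on the Dynkin diagram by the opposition involution, because $\mathfrak h_{\mathbb R}$ is an inner form of its compact form. Hence
$$\chi_{\beta,\epsilon}(\gamma)+\chi_{\beta,\epsilon}(c\gamma)=1.\tag{3.2}$$

Let $\widetilde H$ be the simply connected $\mathbb Q$-group with Lie algebra $\mathfrak h$. Some multiple of $\bigoplus_{\beta,\epsilon}V_\beta\otimes\chi_{\beta,\epsilon}$ descends to a $\mathbb Q$-representation $U$ of $\widetilde H\times Z$. The $\mathfrak h$-component of the Hodge cocharacter, together with $\lambda$, acts on $U_{\mathbb C}$ with weights $0$ and $1$.

By (3.2), this defines a Hodge structure of type $\{(1,0),(0,1)\}$, and the image of $Z(\mathbb R)$ is compact modulo scalars. The Weil operator induces a Cartan involution of $\mathfrak h_{\mathbb R}$. So $U$ is polarizable [D1, 1.1.18], and $U=H^1(B,\mathbb Q)$ for a complex abelian variety $B$.

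The Mumford–Tate group of $A\times B$ maps onto $G$ with central kernel. The corresponding map of Shimura varieties, and the map from the Shimura variety of $G$ to the Siegel moduli space, have finite fibres and are defined over $\overline{\mathbb Q}$. Hence $B$ is defined over a number field. For this proof we may enlarge $L$, so we assume that $B$ is defined over $L$.

**Step 2: the modules $V_\beta$.** Let $\mathfrak l$ be the Lie algebra of the ℓ-adic Galois image of $A\times B$, tensored with $\mathbb C_\ell$. It lies in the Mumford–Tate Lie algebra. Let $\mathfrak k$ be its projection to $\mathfrak h\otimes\mathbb C_\ell$. We must show that $\mathfrak k=\mathfrak h\otimes\mathbb C_\ell$.

By Sen's theorem [Sen], $\mathfrak l$ contains the Hodge–Tate operator attached to each embedding $\overline{\mathbb Q}\hookrightarrow\mathbb C_\ell$. By [Bl], this operator is conjugate, up to sign, to the differential of the Hodge cocharacter transported by that embedding. Thus, for every $\gamma\in\Gamma$, the algebra $\mathfrak k$ contains an element $x_\gamma$ conjugate to the $\mathfrak h$-component of $d(\gamma\mu)$.

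By Faltings [Fa], $\mathfrak l$ acts semisimply on $U\otimes\mathbb C_\ell$ with commutant $\operatorname{End}(B_{\overline{\mathbb Q}})\otimes\mathbb C_\ell$. This commutant commutes with $\mathfrak h$. Therefore each $V_\beta$ is irreducible under $\mathfrak k$.

Suppose that $V_\beta\simeq V_{\beta'}$ as $\mathfrak k$-modules. Comparing the eigenvalues of the $x_\gamma$ gives $q_\beta=q_{\beta'}$, hence $\chi_{\beta,\epsilon}=\chi_{\beta',\epsilon}$. The corresponding summands of $U\otimes\mathbb C_\ell$ are then isomorphic under $\mathfrak l$, and hence under $\mathfrak h$. So $\beta=\beta'$. We have shown:

$(*)$ *The $\mathfrak k$-modules $V_\beta$, for $\beta\in\Sigma$, are irreducible and pairwise non-isomorphic.*

**Step 3: each simple factor.** We use two theorems of Kostant [Ka, Theorems 1.1 and 1.2]. An irreducible semisimple subalgebra of $\mathfrak{gl}_N$ containing $\operatorname{diag}(N-1,-1,\dots,-1)$ is $\mathfrak{sl}_N$. One containing $\operatorname{diag}(1,0,\dots,0,-1)$ is $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$.

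Let $\mathfrak k'$ be the projection of $\mathfrak k$ to a simple factor. It is semisimple by $(*)$, and it contains a nonzero component $x$ of some $x_\gamma$. In the unitary case, the first theorem shows that $\mathfrak k'$ is the whole factor.

In the orthogonal case, $x=\operatorname{diag}(1,0,\dots,0,-1)$ on the standard representation $W$. Since $x$ has trace zero on every $\mathfrak k'$-summand, both nonzero eigenvalues occur in one irreducible summand $W'$. Their eigenvectors pair nontrivially, so $W'$ is nondegenerate.

Suppose that $W'\ne W$. Then $\mathfrak k'\subset\mathfrak{so}(W')\oplus\mathfrak{so}(W'^\perp)$. If one of these two spaces has even dimension, the spin or half-spin representations become reducible. If both have odd dimension, the two half-spin representations become isomorphic. Either case contradicts $(*)$. So $W'=W$, and the second theorem gives $\mathfrak k'=\mathfrak{so}(W)$.

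**Step 4: the product.** If $\mathfrak k$ were a proper subalgebra, Goursat's lemma would give two simple factors on which it projects to the graph of an isomorphism. That isomorphism carries some node of $\Sigma$ to a node of $\Sigma$. (For $\mathfrak{so}_8$, any two 2-element sets of end nodes meet.) This contradicts $(*)$. ∎

## 4. Comparing the ℓ-adic and crystalline Frobenius

**Proposition 4.1.** *Let $\mathfrak h$ be any block. For all but finitely many $v$ of degree one, and every field isomorphism $\iota:\overline{\mathbb Q}_\ell\to\overline{\mathbb Q}_p$, there is an $\iota$-semilinear isomorphism of Lie algebras*
$$\psi:\mathfrak h\otimes\overline{\mathbb Q}_\ell\longrightarrow\mathfrak h\otimes\overline{\mathbb Q}_p$$
*that carries $\operatorname{Ad}\pi_v$ to $\operatorname{Ad}\varphi_v$ and preserves the isomorphism class of the module $V$.*

The orthogonal projector of $\operatorname{End}V$ onto $\mathfrak h$, for the trace form, is a $\Gamma_L$-invariant element of $\mathcal T$. Hence $j\mathfrak h_{\overline{\mathbb Q}}j^{-1}$ descends to an $L$-subalgebra $\mathfrak h_{\rm dR}\subset\operatorname{End}D$. Let $H\subset G$ and $H_{\rm dR}\subset \mathrm{GL}(D)$ be the connected subgroups with Lie algebras $\mathfrak h$ and $\mathfrak h_{\rm dR}$.

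**Lemma 4.2.** *There are a smooth geometrically connected curve $C/L$, a point $s\in C(L)$, and an abelian scheme $\mathcal A\to C$ with $\mathcal A_s=A$, whose geometric monodromy group in $\mathrm{GL}(V)$ has identity component $H$.*

*Proof.* Choose a polarization of $A$ over $L$. Let $M/L$ be the fine moduli scheme of abelian varieties with a polarization of the same degree and an identification of their 3-torsion with $A[3]$. It is smooth and quasi-projective, and $A$ defines a point $s\in M(L)$.

The Gauss–Manin connection identifies the completion of $M$ at $s$ with the completion of the Lagrangian Grassmannian of $D$ at $\mathrm{Fil}^1$. This identification is defined over $L$. The orbit $H_{\rm dR}\cdot \mathrm{Fil}^1$ therefore defines a smooth formal subscheme $\widehat Y$ of $M$ over $L$.

Let $X$ be the $H(\mathbb R)^+$-orbit of the Hodge filtration. It is a Hermitian symmetric domain, open in the $H(\mathbb C)$-orbit. For a sufficiently small arithmetic subgroup $\Lambda\subset H(\mathbb Q)$, we get a map $\Lambda\backslash X\to M_{\mathbb C}$. It is algebraic by the theorems of Baily–Borel and Borel.

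Let $Y$ be the Zariski closure of its image. Then $Y$ is irreducible of dimension $\dim X$, and $\widehat Y_{\mathbb C}$ is one of its branches at $s$. So $Y$ is the Zariski closure of $\widehat Y_{\mathbb C}$, and it is defined over $L$. The branch determines a smooth $L$-point of the normalization of $Y$, which we again call $s$.

Let $S$ be the smooth locus of the normalization. A dense Zariski open subset of $\Lambda\backslash X$ containing the base point dominates $S_{\mathbb C}$. Its fundamental group surjects onto $\Lambda$, and its image in $\pi_1(S(\mathbb C),s)$ has finite index. By Borel's density theorem, $\Lambda$ is Zariski dense in $H$. So the geometric monodromy group of $S$ has identity component $H$.

The geometric ℓ-adic monodromy image is a compact ℓ-adic Lie group, so its Frattini subgroup is open. This subgroup defines a connected finite étale cover of $S_{\overline{\mathbb Q}}$. By Bertini's theorem, there is a smooth complete-intersection curve $C\subset S$ through $s$, defined over $L$, over which this cover remains connected. (Take $C=S$ if $\dim S=1$.) Then $C$ has the same geometric ℓ-adic monodromy image as $S$. ∎

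We use the following theorem of Drinfeld, which rests on work of L. Lafforgue and Abe.

> **Theorem** ([Dr, Theorem 1.4.1, §1.5 and §7]). Let $C_0$ be a smooth geometrically connected curve over $\mathbb F_p$. Let $\mathcal U$ be a semisimple lisse $\overline{\mathbb Q}_\ell$-sheaf whose irreducible summands have determinants of finite order. (Its arithmetic monodromy group then has semisimple identity component.) For each $\iota$, there is an overconvergent $F$-isocrystal $\mathcal U'$ with coefficients in $\overline{\mathbb Q}_p$, and an $\iota$-semilinear isomorphism between the full arithmetic monodromy groups of $\mathcal U$ and $\mathcal U'$. This isomorphism matches the tautological representations and the semisimple Frobenius classes at all closed points.

Drinfeld states this as an isomorphism of pro-semisimple completions of the fundamental group. The form above is obtained by transporting the representation $\mathcal U$ along that isomorphism.

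*Proof of Proposition 4.1.* Spread out $\mathcal A\to C$, the point $s$, and the smooth compactification of $C$ with its boundary. Let $C_0/\mathbb F_p$ be the fibre at $v$. The first cohomology of $\mathcal A$ gives a lisse sheaf $\mathcal V$ and an overconvergent $F$-isocrystal $\mathcal D$ on $C_0$. The underlying connection of $\mathcal D$ is the restriction of the Gauss–Manin connection [Be, Théorème 5]. The Frobenius elements at $s$ are $\pi_v$ and $\varphi$.

Write $\mathfrak m(-)$ for the Lie algebra of the geometric monodromy group at $s$. By specialization of the tame fundamental group, for almost all $v$,
$$\mathfrak m(\mathcal V)=\mathfrak h\otimes\overline{\mathbb Q}_\ell.\tag{4.1}$$
Since this algebra is semisimple, it maps isomorphically onto $\mathfrak m(\mathcal V^{\rm ss})$.

The complex monodromy group is reductive, so it is the pointwise stabilizer of its invariant tensors. The Gauss–Manin connection is regular. Hence these invariants are spanned by the values at $s$ of algebraic horizontal sections defined over $L$. Such sections restrict to horizontal sections of the corresponding tensor constructions on $\mathcal D$. Therefore
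$$\mathfrak m(\mathcal D)\subset\mathfrak h_{\rm dR}\otimes_L\overline{\mathbb Q}_p.\tag{4.2}$$

Write $\mathcal V^{\rm ss}=\bigoplus\mathcal U_i\otimes c_i^{\deg}$, where each $\mathcal U_i$ is irreducible with determinant of finite order. Apply Drinfeld's theorem to $\mathcal U=\bigoplus\mathcal U_i$, obtaining $\mathcal U'=\bigoplus\mathcal U_i'$.

The objects $\mathcal V$ and $\mathcal D$ have the same rational Frobenius polynomials at all closed points. Pure overconvergent $F$-isocrystals are determined up to semisimplification by these polynomials [A, Proposition A.4.1]. Hence
$$\mathcal D^{\rm ss}\simeq\bigoplus\mathcal U_i'\otimes\iota(c_i)^{\deg}.$$

In both theories, the geometric monodromy group is normal in the arithmetic one, with commutative quotient [DA, §3]. For $\mathcal U$ and $\mathcal U'$ the arithmetic Lie algebras are semisimple, so they equal the geometric ones. The constant twists change neither the geometric monodromy nor the adjoint action of Frobenius on it.

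Drinfeld's isomorphism, composed with a conjugation, thus gives a semilinear isomorphism
$$\mathfrak m(\mathcal V^{\rm ss})\simeq\mathfrak m(\mathcal D^{\rm ss})$$
that respects the Frobenius actions at $s$ and the tautological modules. By (4.1), $\dim\mathfrak m(\mathcal D^{\rm ss})=\dim\mathfrak h$.

Now $\mathfrak m(\mathcal D^{\rm ss})$ is a Frobenius-equivariant quotient of $\mathfrak m(\mathcal D)$. Comparing dimensions with (4.2) shows that the quotient map is an isomorphism and that (4.2) is an equality. Transporting by $j^{-1}$ gives $\psi$. ∎

**Remark.** In the setting of [CLMPT], $\mathfrak h$ is the derived algebra of the centralizer of $F$ in $\mathfrak{sp}(V)$, and Proposition 4.1 is elementary. Via $\iota$, the ℓ-adic and crystalline realizations are symplectic modules with the same character over the geometric endomorphism algebra of the reduction. They are therefore isometric as modules over $\overline{\mathbb Q}_p$, and any such isometry induces $\psi$.

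## 5. Twisted characters

### 5.1 The class function

Let $a$ be an automorphism of a semisimple Lie algebra over an algebraically closed field of characteristic zero. For a set $J$ of nodes put $\omega_J=\sum_{\alpha\in J}\omega_\alpha$. Let $R_J$ be the irreducible representation with *lowest* weight $-\omega_J$.

If $J$ is an orbit of $a$ on the Dynkin diagram, there is $a_J\in \mathrm{SL}(R_J)$ such that
$$a_JR_J(x)a_J^{-1}=R_J(ax)\quad\text{for all }x.$$
It is unique up to a root of unity of order dividing $\dim R_J$. If $a^m=\operatorname{Ad}y$ with $y$ in the simply connected group, Schur's lemma and determinants give
$$a_J^m=\zeta R_J(y)\quad\text{for a root of unity }\zeta.\tag{5.1}$$

Let $\mathfrak h$ be an admissible block. Fix a positive integer $e$ divisible by $\dim R_J$ for all $J\subset\Pi$. For automorphisms $a$ of $\mathfrak h$ preserving $\Pi$, define
$$f(a)=\prod_{J\in\Pi/\langle a\rangle}(\operatorname{tr}a_J)^e.$$
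This is independent of all choices. It is therefore compatible with linear and semilinear isomorphisms preserving $\Pi$.

**Lemma 5.1.** *The function $f$ is regular and nonconstant on every connected component of $\operatorname{Aut}\mathfrak h$ that preserves $\Pi$.*

*Proof.* Pull $f$ back to $\widetilde H$ along $y\mapsto\operatorname{Ad}(y)a$. It becomes $\prod_J\operatorname{tr}(R_J(y)a_J)^e$. Each trace is a nonzero matrix coefficient of a nontrivial irreducible representation, so it is nonconstant. Invertible regular functions on a connected semisimple group are constant, so each trace has a zero. Thus the product vanishes somewhere but not everywhere. ∎

**Lemma 5.2.** *There is a constant $K$ such that, for almost all $v$ of degree one,*
$$f_v:=f(\operatorname{Ad}\pi_v)=f(\operatorname{Ad}\varphi_v)\in\mathbb Z[1/p]\cap[-K,K].$$

*Proof.* The isomorphisms of Proposition 4.1 preserve $\Pi$. Hence $\iota(f_v)=f(\operatorname{Ad}\varphi_v)$ for every $\iota$. So $f_v$ is fixed by all field automorphisms of $\overline{\mathbb Q}_\ell$. It is therefore rational, and it equals $f(\operatorname{Ad}\varphi_v)$.

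The eigenvalues of $a=\operatorname{Ad}\pi_v$ are ratios of Weil $p$-numbers of weight one. They have complex absolute value one and are units away from $p$. Every weight is a rational combination of roots, so by (5.1) the eigenvalues of each $a_J$ have the same two properties. This gives integrality away from $p$ and a bound independent of $v$. ∎

### 5.2 The $p$-adic estimate

Let $a=\operatorname{Ad}\varphi_v$, acting on $\mathfrak g^{\rm der}\otimes\overline{\mathbb Q}_p$. It induces $\theta$ on the Dynkin diagram. For a $\theta$-orbit $J$ of nodes, define the defect
$$d_J=\langle\omega_J,\mu-\nu\rangle=\langle\omega_J,\bar\mu-\nu\rangle.$$
By (2.1), $d_{\sigma J}=d_J$.

**Proposition 5.3.** *For almost all $v$ of degree one, the following hold.*

1. *We have $d_J\ge0$ and $\operatorname{ord}_p\operatorname{tr}a_J\ge-\langle\omega_J,\mu\rangle$.*
2. *If $d_J>0$, then $\operatorname{ord}_p\operatorname{tr}a_J\ge1-\langle\omega_J,\mu\rangle$.*
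3. *If $\nu\ne\bar\mu$, then $d_J>0$ for some orbit $J$ containing a special node.*

*Proof.* Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\mathbb Q_p$. Put $V_{\mathcal O}=H^1(A(\mathbb C),\mathbb Z)\otimes\mathcal O$. All our choices are defined over a fixed number field. So for large $p$:

- $G$ extends to a split reductive closed subgroup of $\mathrm{GL}(V_{\mathcal O})$, with a pinning;
- $\mu$ is defined over $\mathcal O$;
- $j$ identifies $V_{\mathcal O}$ with integral de Rham cohomology.

By Dieudonné theory, $\varphi_v$ maps the lattice $V_{\mathcal O}+p^{-1}\mathrm{Fil}^1=\mu(p)^{-1}V_{\mathcal O}$ onto $V_{\mathcal O}$. Hence
$$\varphi_v=k\,\mu(p),\qquad k\in \mathrm{GL}(V_{\mathcal O})\cap G_{\sigma^{-1}}.$$

Conjugation by $k$ induces an $\mathcal O$-automorphism of the simply connected cover $G^{\rm sc}$ of $G^{\rm der}$. It has the form $\operatorname{Int}(g)\circ\theta$, where $\theta$ now denotes the pinned automorphism and $g\in G^{\rm ad}(\mathcal O)$. Since $\mathcal O$ is strictly henselian and $p$ is large, $g$ lifts to $G^{\rm sc}(\mathcal O)$.

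Let $\theta_J$ be the operator on $R_J$ that intertwines $\theta$ and fixes the lowest weight vector. It has finite order. Up to a root of unity,
$$a_J=R_J(g)\,\theta_J\,p^{\mu}.$$
Here $p^\mu$ acts on the weight $\chi$ by $p^{\langle\chi,\mu\rangle}$, for a compatible choice of rational powers of $p$.

Every weight $\chi$ of $R_J$ satisfies $\langle\chi,\mu\rangle\in-\langle\omega_J,\mu\rangle+\mathbb Z_{\ge0}$. Therefore
$$\Phi=p^{\langle\omega_J,\mu\rangle}R_J(g)\,\theta_J\,p^\mu$$
preserves the $G^{\rm sc}$-stable $\mathcal O$-lattice generated by the lowest weight vector.

By (5.1), the eigenvalues of $a_J$ have valuations $\langle\chi,\nu\rangle$, where $\chi$ runs over the weights of $R_J$. The least of these is $-\langle\omega_J,\nu\rangle$. So the least valuation of an eigenvalue of $\Phi$ is $d_J$. Since $\Phi$ is integral, (1) follows.

If $d_J>0$, then $\operatorname{tr}\Phi$ lies in the maximal ideal of $\mathcal O$. This ideal is $p\mathcal O$, which proves (2).

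For (3), put $\xi=\bar\mu-\nu$. We have
$$\varphi_v^m=\Big(\prod_{i=1}^mk^i\mu(p)k^{-i}\Big)k^m,\qquad k^m\in G(\mathcal O).$$
Applying any character of $G$ shows that it pairs to zero with $\xi$. So $\xi=\sum_\alpha\xi_\alpha\alpha^\vee$. Since $\xi$ is $\theta$-invariant, $\xi_\alpha=d_J/|J|\ge0$ for $\alpha\in J$.

Suppose that $d_J=0$ for every orbit containing a special node. Then $\xi_\alpha>0$ implies $\langle\alpha,\bar\mu\rangle=0$, and hence $\langle\alpha,\xi\rangle=-\langle\alpha,\nu\rangle\le0$. For a positive definite Weyl-invariant form we get
$$(\xi,\xi)=\sum_\alpha\xi_\alpha(\alpha^\vee,\xi)\le0.$$
Hence $\xi=0$. ∎

## 6. Proofs of the main results

Assume that all blocks are admissible. Call $\sigma\in\Gamma_L$ **good** if, for every block $\mathfrak h$ and every special node $\alpha$ of $\mathfrak h$, the $\langle\sigma,\theta_\sigma\rangle$-orbit of $\alpha$ consists of at least $\kappa(\mathfrak h)$ orbits of $\theta_\sigma$. For $\mathrm{GL}_2$-type varieties, the splitting conditions of [WZ] are of this kind.

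**Theorem 6.1.** *The number of primes of degree one and norm at most $x$ that have a good Frobenius element and are not μ-ordinary satisfies the bounds of Theorem A(1).*

*Proof.* Let $v$ be such a prime, outside the finite exceptional set. By Proposition 5.3(3), there is a block $\mathfrak h$ and an orbit $J$ containing a special node of $\mathfrak h$ with $d_J>0$. All $\sigma$-translates of $J$ lie in $\Pi$ and have positive defect. Since $\sigma$ is good, there are at least $\kappa(\mathfrak h)$ of them.

By Proposition 5.3(1), (2) and formula (3.1),
$$\frac1e\operatorname{ord}_pf_v\ \ge\ \#\{J\in\Pi/\langle\theta\rangle:d_J>0\}-\kappa(\mathfrak h)\ \ge\ 0.$$
By Lemma 5.2, $f_v$ lies in the finite set $\mathbb Z\cap[-K,K]$.

Let $\mathcal G$ be the image of $\Gamma_L$ in $\operatorname{Aut}(\mathfrak h)(\mathbb Q_\ell)$. It is open by Proposition 3.1, so it has dimension $N=\dim\mathfrak h$. By Lemma 5.1, the set
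$$\{a\in\mathcal G:f(a)\in\mathbb Z\cap[-K,K]\}$$
is a closed, conjugation-stable analytic subset of dimension less than $N$.

Serre [Se, Théorèmes 8 and 10] proved that, for any $\delta<1/N$, the number of primes of norm at most $x$ with Frobenius in such a set is $O(x/(\log x)^{1+\delta})$. Under GRH it is $O(x^{1-\delta/2})$. Summing over the blocks completes the proof. ∎

**Proof of Theorem A.** If every $\kappa(\mathfrak h)\le1$, then every $\sigma$ is good. There are $O(\sqrt x)$ primes of degree greater than one and norm at most $x$. So (1) follows from Theorem 6.1.

Let $v$ be a μ-ordinary prime of degree one. Each $\sigma^i\mu$ takes only the values $0$ and $1$ on the weights of the faithful representation $V$. Their average takes only these values exactly when all the $\sigma^i\mu$ coincide. So $v$ is ordinary exactly when $\sigma\mu=\mu$. By Lemma 2.1, this means that $v$ splits completely in the Galois extension $EL/L$. Part (1) and Chebotarev's theorem give (2). ∎

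**Proof of Corollary B.** Choose a polarization of $A_{\mathbb C}$ whose Rosati involution preserves $F$, or the given central simple algebra. Then $G^{\rm der}_{\mathbb R}$ lies in a product of unitary groups with the stated signatures. The noncompact part $\mathfrak n$ of $\mathfrak g^{\rm der}_{\mathbb R}$ therefore embeds in $\mathfrak{su}(n-1,1)$, $\mathfrak{su}(2,2)$ or $\mathfrak{su}(1,1)^2$, respectively. Its simple factors are of Hermitian type. If $\mathfrak n=0$, there are no blocks and Theorem A applies.

In case (a), a nonzero $\mathfrak n$ has real rank one, so it is some $\mathfrak{su}(n',1)$.

In cases (b) and (c), $\mathfrak n_{\mathbb C}$ embeds in $\mathfrak{sl}_4$. So it is $\mathfrak{sl}_2$, $\mathfrak{sl}_2^2$, $\mathfrak{sl}_3$, $\mathfrak{sp}_4$ or $\mathfrak{sl}_4$. Hence $\mathfrak n$ is one of
$$\mathfrak{su}(1,1),\quad\mathfrak{su}(1,1)^2,\quad\mathfrak{su}(2,1),\quad\mathfrak{so}(3,2),\quad\mathfrak{so}(4,2).$$
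In every case all blocks are admissible with $\kappa\le1$.

If $\dim A\le4$, put $n=\dim_FV$. Then either $F$ is quadratic and $n\le4$, or $F$ is quartic and $n\le2$, or $n=1$. All signatures possible in these cases are covered. ∎

If $\operatorname{End}^0A_{\overline{\mathbb Q}}=F$ has simple signature, then $G$ has the same derived group as the unitary similitude group [CLMPT, §2.4]. The two groups then give the same $\bar\mu$. So our μ-ordinary polygon is the one used in [CLMPT].

**Proof of Theorem C.** Write $V_{\mathbb C}=\bigoplus_{\tau:F\to\mathbb C}V_\tau$. The commutant of $G$ is $F$, so each $V_\tau$ is irreducible under $\mathfrak g^{\rm der}_{\mathbb C}$. For $\tau$ above a place of $I$, Kostant's theorem shows that $\mathfrak g^{\rm der}_{\mathbb C}$ maps onto $\mathfrak{sl}(V_\tau)$. By Galois conjugation this holds for every $\tau$.

Each real place of $F_0$ therefore determines a simple factor $\mathfrak{sl}_n$ of $\mathfrak g^{\rm der}_{\mathbb C}$. This assignment is $\Gamma$-equivariant and surjective, and $I$ is the preimage of the set of noncompact factors. So $\mathfrak g^{\rm der}$ is a single admissible block. If it has $r$ noncompact factors, then $\kappa\le r$.

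For $\gamma\in\Gamma_L$, the coset $G_\gamma$ commutes with $F$. It therefore centralizes the centre of $G$ and acts by inner automorphisms on each simple factor. Thus $\theta_\gamma=1$. By Lemma 2.1, $\Gamma_L$ fixes $\mu$. So it preserves $I$, and μ-ordinary primes of degree one are ordinary.

If $\sigma$ acts on $I$ as a single cycle, it permutes the $r$ special nodes transitively. So $\sigma$ is good. Primes with such a Frobenius element have positive density by Chebotarev's theorem. By Theorem 6.1, they are ordinary outside a set of density zero. ∎
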